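\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\textup{L}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\e}{\textup{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Cr}{C_{\textup{restr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp decay condition in maximal Fourier restriction]{The sharp decay condition in the maximal Fourier restriction principle}
\author{Claude}
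\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} showed that an $\LL^p\to\LL^q$ Fourier restriction estimate on $\R^d$ with $p<q$ implies a maximal restriction estimate for averaging measures $\mu$ such that $\nabla\widehat{\mu}$ has decay of order larger than $1$. We show that decay of $\widehat{\mu}$ and $\nabla\widehat{\mu}$ of any order larger than $\min\{1/2,1/q,d/p'\}$ is enough, and that this number is the exact threshold whenever $p'$ is not an even integer. We also prove variational estimates, which cover spherical means in all dimensions $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\sigma$ be a Borel measure on $\R^d$, such as the surface measure of a curved hypersurface. An a priori restriction estimate for $\sigma$ is an inequality
\begin{equation}\label{eq:restr}
\big\|\widehat{f}\,\big\|_{\LL^q(\sigma)}\leq\Cr\|f\|_{\LL^p(\R^d)}
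\end{equation}
valid for all Schwartz functions $f$. M\"uller, Ricci, and Wright \cite{MRW} asked whether the restriction of $\widehat f$ can also be recovered pointwise, as a limit of averages. Given a complex measure $\mu$ with dilates $\mu_t(E):=\mu(t^{-1}E)$, this leads to the maximal estimate
\begin{equation}\label{eq:max}
\Big\|\sup_{t>0}\big|\widehat f\ast\mu_t\big|\Big\|_{\LL^q(\sigma)}\leq C\|f\|_{\LL^p(\R^d)}
\end{equation}
and to the variational estimate
\begin{equation}\label{eq:var}
\bigg\|\sup_{\substack{m\in\mathbb N\\0<t_0<\cdots<t_m}}\Big(\sum_{j=1}^m\big|\widehat f\ast\mu_{t_j}-\widehat f\ast\mu_{t_{j-1}}\big|^\varrho\Big)^{1/\varrho}\bigg\|_{\LL^q(\sigma)}\leq C\|f\|_{\LL^p(\R^d)}.
\end{equation}

The first results concerned planar curves \cite{MRW} and spheres \cite{V,KOS}. Kova\v{c} \cite[Theorems~1 and~4]{K} then used the Christ--Kiselev lemma \cite{CK} to prove a general principle: if $p\in[1,2]$ and $q,\varrho\in(p,\infty)$, then \eqref{eq:restr} implies \eqref{eq:max} and \eqref{eq:var}, provided that $\widehat\mu$ is smooth and
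\begin{equation}\label{eq:old}
|\nabla\widehat\mu(x)|\leq D(1+|x|)^{-1-\eta}\quad\text{for some }\eta>0.
\end{equation}
Condition \eqref{eq:old} excludes the spherical means in dimensions $2$ and $3$. This led Ramos \cite{R} to study positive measures satisfying
\begin{equation}\label{eq:decay}
|\widehat\mu(x)|\leq D(1+|x|)^{-a},\qquad|\nabla\widehat\mu(x)|\leq D(1+|x|)^{-b}.
\end{equation}
He obtained \eqref{eq:max} under Rubio de Francia's condition $a+b>1$ \cite{RdF} for two particular measures $\sigma$: on the circle $\mathbb S^1$ with $p<4/3$, and on the sphere $\mathbb S^2$ with $p\leq4/3$. Other later work treats further curves \cite{J,F} and multi-parameter dilations \cite{BK}. As far as we know, \eqref{eq:old} has not been weakened for general $\sigma$.

We ask how much decay the general principle really needs. The answer involves
\begin{equation}\label{eq:kappa}
\kappa:=\min\Big\{\frac12,\frac1q,\frac d{p'}\Big\},
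\end{equation}
where $p'$ is the exponent conjugate to $p$. We write $A\lesssim B$ if $A\leq CB$ with a constant that depends only on the dimension and the exponents involved.

\begin{theorem}\label{thm:max}
Let $p\in[1,2]$ and $q\in(p,\infty)$, and let $\sigma$ satisfy \eqref{eq:restr}. Let $\mu$ be a complex measure such that $\widehat\mu$ is $\textup C^1$ and satisfies \eqref{eq:decay} with $a>0$, $b\in\R$, and
\begin{equation}\label{eq:cond}
(1-\kappa)a+\kappa b>\kappa.
\end{equation}
Then \eqref{eq:max} holds for all Schwartz functions $f$, with $C\lesssim\Cr D$. If $\mu$ is radial, then $d/p'$ can be replaced with $1/p'$ in \eqref{eq:kappa}.
\end{theorem}

The main case is $a=b$, in which \eqref{eq:cond} reads $a>\kappa$, while \eqref{eq:old} requires $a>1$. Up to a point mass at the origin, the measures satisfying \eqref{eq:old} are those with $b=a+1$, and then \eqref{eq:cond} always holds. Since $\kappa\leq1/2$, the condition $a+b>1$ is now sufficient for every $\sigma$ in every dimension. It is improved as soon as $q>2$ or $p'>2d$.

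For the variational estimate we put
\[ Q:=\max\{q,2\},\qquad\kappa_\varrho:=\frac1\varrho+\Big(1-\frac Q\varrho\Big)_{\!+}\kappa. \]

\begin{theorem}\label{thm:var}
Let $\varrho\in(p,\infty)$. Under the assumptions of Theorem~\ref{thm:max}, with $\kappa_\varrho$ in place of $\kappa$ in \eqref{eq:cond}, estimate \eqref{eq:var} holds for all Schwartz functions $f$, with $C\lesssim\Cr D$. The improved value of $\kappa$ can again be used for radial $\mu$.
\end{theorem}

\begin{remark}\label{rem:var}
If \eqref{eq:var} holds for some $\sigma\neq0$, then $\tau\mapsto\widehat\mu(\tau v)$ has finite $\varrho$-variation on $(0,\infty)$ for every $v\in\R^d$. Indeed, take a Gaussian $f_0$ and $f=f_0(\cdot+Rv)$. Then $e^{-2\pi iRv\cdot\xi}(\widehat f\ast\mu_{\tau/R})(\xi)\to\widehat\mu(\tau v)\widehat{f_0}(\xi)$ as $R\to\infty$, and Fatou's lemma applies. In particular, $a>1/\varrho$ is necessary if
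\[ \widehat\mu(\tau v)=c\,\tau^{-a}\cos(2\pi\tau-\pi a/2)+O(\tau^{-a-1}),\qquad c\neq0. \]
This is the case for the spherical measure, with $a=(d-1)/2$. It is also the case for the product of $(1-y_1^2)_+^{a-1}$ with a smooth bump in the other variables. Both measures satisfy \eqref{eq:decay} with $b=a$.
\end{remark}

We always have $\kappa_\varrho<1$. In the radial case $\kappa<1/2$, so that $\kappa_\varrho<1/2$ for $\varrho>2$. This gives the following.

\begin{corollary}\label{cor:sph}
Let $d\geq2$, let $\mu$ be the surface measure on $\mathbb S^{d-1}$, and let $\sigma\neq0$ satisfy \eqref{eq:restr} with $p\in[1,2]$, $q\in(p,\infty)$. Then \eqref{eq:max} holds. Estimate \eqref{eq:var} holds for all $\varrho>p$ when $d\geq3$, and precisely for $\varrho>2$ when $d=2$.
\end{corollary}

Most of the paper is spent on showing that each of the three terms in \eqref{eq:kappa} is the correct one. Only $1<p<q\leq p'$ needs to be considered, because $\kappa=0$ for $p=1$, and \eqref{eq:restr} with $q>p'$ forces $\sigma=0$.

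\begin{theorem}\label{thm:sharp}
Let $1<p<q\leq p'$. In \textup{(a)} and \textup{(b)} assume that $p'$ is not an even integer, or that $q=p'$, or that $d=1$.
\begin{itemize}
\item[(a)] If $0<a=b<\kappa$, then there are a compactly supported probability measure $\mu$ satisfying \eqref{eq:decay} and a measure $\sigma$ satisfying \eqref{eq:restr} such that \eqref{eq:max} fails for every $C$.
\item[(b)] If $a>0$ and $(1-\kappa)a+\kappa b<\kappa$, then the same is true with a complex measure $\mu$ such that $\widehat\mu$ is $\textup C^\infty$.
\item[(c)] If $p'$ is not an even integer and $q<p'$, then \eqref{eq:var} with $\varrho=p$ fails for some $\mu$ with a Schwartz density and some $\sigma$ satisfying \eqref{eq:restr}.
\item[(d)] If $p'\leq(d-1)Q$, where $p'$ may be even, and $0<a=b<\kappa$, then \eqref{eq:restr} and \eqref{eq:decay} do not imply \eqref{eq:max} with $C\lesssim\Cr D$.
\end{itemize}
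\end{theorem}

Part (c) shows that the range $\varrho>p$ cannot be enlarged in general. For $a=b$, the threshold $\kappa_\varrho$ is optimal when $\varrho\leq Q$, by Remark~\ref{rem:var}. Under the assumptions of (a) it is also optimal when $\varrho>Q$ and $p'\leq dQ$, since then $\kappa_\varrho=\kappa$.

Let us outline the proofs. For Theorems~\ref{thm:max} and \ref{thm:var} we decompose $\widehat\mu$ dyadically, as in \cite{RdF,K}. The piece at frequency $R$ has about $R$ essentially different dilates with $t\in[1,2]$. They are summed in $\ell^1$ in \cite{K}, whereas we sum them in $\ell^q$, or in $\ell^2$, or expand all of them over the same $R^d$ cubes.

These three arguments apply to any bounded operator from $\LL^p$ to $\LL^q$. Theorem~\ref{thm:sharp} rests on the fact that restriction operators are no better behaved than such operators when $p'$ is not even and $q<p'$; see Proposition~\ref{prop:embed}. The underlying reason is that $|1+\zeta e^{ix}|^{p'}$ has negative Fourier coefficients. This is the classical source of counterexamples to the Hardy--Littlewood majorant property \cite{HL,Bo}. We combine it with Riesz products and a tensor power argument in Sections~\ref{sec:filters} and~\ref{sec:embed}. The measure $\mu$ is random, and is constructed in Section~\ref{sec:random}.

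Several cases remain open. We do not treat equality in \eqref{eq:cond}, nor the optimality of $\kappa_\varrho$ when $\varrho>Q$ and $p'>dQ$. For even $p'>q$ and $d\geq2$, part (d) is our only sharpness result for $\kappa$. Theorem~\ref{thm:sharp} concerns the general principle, and a particular surface may need less decay. Finally, Ramos \cite{R} also bounds averages of $|\widehat f\,|$, which we do not consider.

\section{Notation}

We write $\e(t):=e^{2\pi it}$, $\T:=\R/\Z$, $\Z_L:=\Z/L\Z$, and $\be_1,\be_2,\ldots$ for standard basis vectors. The Fourier transform is $\widehat\mu(x):=\int\e(-x\cdot y)\dd\mu(y)$, and $\check\mu(x):=\widehat\mu(-x)$. Thus $\widehat f\ast\mu_t$ is the Fourier transform of $f\check\mu(t\,\cdot)$. The $\varrho$-variation of a function $F$ on an interval $I$ is denoted by $V^\varrho(F;I)$. We allow $\varrho=\infty$, and then $\kappa_\infty=\kappa$.

By Fatou's lemma, \eqref{eq:restr}--\eqref{eq:var} extend from Schwartz functions to $\LL^1\cap\LL^p$. They are invariant under \emph{rescaling}, by which we mean replacing $f$ with $R^{d/p}f(R\,\cdot)$ and $\sigma$ with $R^{dq/p'}\sigma_R$. Since $p\leq q$, Minkowski's inequality gives
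\begin{equation}\label{eq:mink}
\Big\|\Big(\sum_j|F_j|^p\Big)^{1/p}\Big\|_{\LL^q}\leq\Big(\sum_j\|F_j\|_{\LL^q}^p\Big)^{1/p}.
\end{equation}
Discrete abelian groups carry the counting measure, and their duals carry the Haar probability measure. A \emph{lattice} is a group isomorphic to some $\Z^n$.

\section{Multipliers supported in an annulus}

In this section $\sigma$ satisfies \eqref{eq:restr} with $\Cr=1$, $f\in\LL^1\cap\LL^p$, and $\varrho\in(p,\infty]$. If the multipliers are radial, then $\kappa$ may be given its radial value.

\begin{lemma}\label{lm:finite}
Let $g_1,\ldots,g_n$ be supported in $\{|x|\leq2\}$, bounded by $1$, and Lipschitz with constant $n$. Then
\[ \Big\|\big\|\big(\widehat{g_if}\,\big)_{i=1}^n\big\|_{\ell^\varrho}\Big\|_{\LL^q(\sigma)}\lesssim n^{\kappa_\varrho}\|f\|_{\LL^p}. \]
\end{lemma}

\begin{proof}
By H\"older's inequality it is enough to obtain the constant $n^{1/Q}$ for $\ell^Q$ and the constant $n^\kappa$ for $\ell^\infty$.

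If $q\geq2$, then the $\ell^Q$ bound follows by summing the $q$-th powers of \eqref{eq:restr}. If $q<2$, then Khintchine's inequality with random signs $\epsilon_i$, estimate \eqref{eq:restr}, and $p\leq2$ give
\[ \Big\|\Big(\sum_i\big|\widehat{g_if}\big|^2\Big)^{1/2}\Big\|_{\LL^q(\sigma)}\lesssim\E\Big\|\sum_i\epsilon_ig_if\Big\|_{\LL^p}\leq n^{1/2}\|f\|_{\LL^p}. \]

This also gives the $\ell^\infty$ bound, unless $\kappa=d/p'<1/Q$. In that case let $\mathcal D_l$ be the partition of $[-2,2)^d$ into dyadic cubes of side $2^{-l}$, and let $2^{l_0}\leq n<2^{l_0+1}$. Expanding in martingale differences, we write each $g_i$ as a sum over $l\geq l_0$ of functions that are constant on the cubes of $\mathcal D_l$ and have size $O(n2^{-l})$. Therefore
\[ \max_i\big|\widehat{g_if}\big|\lesssim\sum_{l\geq l_0}n2^{-l}\sum_{P\in\mathcal D_l}\big|\widehat{\one_Pf}\big|. \]
By \eqref{eq:restr} and H\"older's inequality, the $\LL^q(\sigma)$-norm of the right hand side is
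\[ \lesssim\sum_{l\geq l_0}n2^{-l}2^{ld/p'}\|f\|_{\LL^p}\lesssim n^{d/p'}\|f\|_{\LL^p}. \]
For radial $g_i$ we use $O(2^l)$ spherical shells of width $2^{-l}$ in place of the cubes.
\end{proof}

\begin{lemma}\label{lm:annulus}
Let $m$ be a $\textup C^1$ function supported in $\{1/2\leq|x|\leq2\}$, with $|m|\leq1$ and $|\nabla m|\leq M$ for some $M\in\mathbb N$. Let $F(t)$ be the Fourier transform of $fm(t\,\cdot)$. Then
\[ \Big\|\sup_{t>0}|F(t)|+V^\varrho(F;(0,\infty))\Big\|_{\LL^q(\sigma)}\lesssim M^{\kappa_\varrho}\log(2M)\,\|f\|_{\LL^p}. \]
\end{lemma}

\begin{proof}
Put $W_k:=|F(2^k)|+V^\varrho(F;[2^k,2^{k+1}])$. We use the Rademacher--Menshov argument. An interval with dyadic rational endpoints splits into dyadic intervals, at most two of each length. Since $F$ is continuous, it follows that
\[ V^\varrho(F;[1,2])\leq2\sum_{l\geq0}\big\|\big(F(1+i2^{-l})-F(1+(i-1)2^{-l})\big)_{i=1}^{2^l}\big\|_{\ell^\varrho}. \]
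The multipliers in the $l$-th term have size $O(\min\{1,M2^{-l}\})$ and Lipschitz constant $O(M)$. We normalize them and apply Lemma~\ref{lm:finite} with $n=\max\{2^l,M\}$. As $\kappa_\varrho<1$,
\[ \|W_0\|_{\LL^q(\sigma)}\lesssim\sum_{l\geq0}\min\{1,M2^{-l}\}\max\{2^l,M\}^{\kappa_\varrho}\|f\|_{\LL^p}\lesssim M^{\kappa_\varrho}\log(2M)\|f\|_{\LL^p}. \]
By rescaling, the same bound holds for $W_k$. In it we may restrict $f$ to $\{2^{-k-2}\leq|x|\leq2^{1-k}\}$, and these annuli have bounded overlap. Now separate the increments within one interval $[2^k,2^{k+1})$ from those between different intervals. This gives
\[ \sup_{t>0}|F(t)|+V^\varrho(F;(0,\infty))\lesssim\|(W_k)_k\|_{\ell^\varrho}\leq\|(W_k)_k\|_{\ell^p}, \]
and \eqref{eq:mink} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:max} and \ref{thm:var}]
For Theorem~\ref{thm:max} take $\varrho=\infty$. Let $\varphi$ be smooth and radial, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. With $\phi:=\varphi-\varphi(2\,\cdot)$ we have
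\[ \check\mu=\check\mu(0)\varphi+\sum_{j\in\Z}m_j(2^{-j}\,\cdot),\qquad m_j:=\begin{cases}\check\mu(2^j\,\cdot)\phi&\text{if }j\geq1,\\\big(\check\mu(2^j\,\cdot)-\check\mu(0)\big)\phi&\text{if }j\leq0.\end{cases} \]
The first term corresponds to a fixed Schwartz density, so it is covered by the result of \cite{K} quoted in the introduction. For $j\leq0$ we have $|m_j|+|\nabla m_j|\lesssim D2^j$. For $j\geq1$ we have $|m_j|\lesssim D2^{-ja}$ and $|\nabla m_j|\lesssim D2^{-ja}2^{j(1+a-b)_+}$. By Lemma~\ref{lm:annulus}, these terms contribute at most a constant times
\[ D\Big(\sum_{j\leq0}2^j+\sum_{j\geq1}j\,2^{-ja+j\kappa_\varrho(1+a-b)_+}\Big)\|f\|_{\LL^p}. \]
The hypotheses say exactly that $a>\kappa_\varrho(1+a-b)_+$.
\end{proof}

\section{Filters}\label{sec:filters}

In Sections~\ref{sec:filters}--\ref{sec:random} we assume that $1<p<q<p'$ and that $p'$ is not an even integer. We put $r:=q'$ and $s:=p'$, so that
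\[ 2\leq u:=\max\{r,r'\}<s. \]
Our aim here is an extension operator which, coupled with any other one, suppresses all frequencies outside a few translates of $\{\pm\be_1,\ldots,\pm\be_N\}$.

Let $Z$ be a finite abelian group. A \emph{weight} is a function $w\colon Z\to[0,\infty)$, and $\mathcal T(w)$ is the set of its translates. A \emph{filter over} $Z$ consists of a lattice $X$, a homomorphism $\beta\colon X\to Z$, a finite measure space $(\Omega,\lambda)$, and a measurable family $(\chi_\omega)_{\omega\in\Omega}$ of characters of $X$. Its extension operator is
\[ Eh(x):=\int_\Omega h(\omega)\chi_\omega(x)\dd\lambda(\omega). \]
The filter \emph{produces} a weight $w$ if some $\psi$ with $\|\psi\|_{\LL^r(\lambda)}\leq1$ satisfies
\[ \sum_{x\in\beta^{-1}(z)}|E\psi(x)|^s\geq w(z)\quad\text{for all }z\in Z. \]
Let $Y$ be an $\LL^r$-space over a finite measure space, with norm $\|\cdot\|$, and let $(\|\cdot\|_z)_{z\in Z}$ be continuous seminorms on $Y$. We write
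\[ \Lambda(w):=\sup_{v\in Y,\ \|v\|\leq1}\ \sum_{z\in Z}w(z)\|v\|_z^s. \]
The filter is \emph{dominated} by a finite set of weights $\mathcal W$ if, for all such $Y$, all such seminorms, and all $h\in\LL^r(\lambda;Y)$,
\begin{equation}\label{eq:dom}
\sum_{x\in X}\|Eh(x)\|_{\beta(x)}^s\leq\max_{w\in\mathcal W}\Lambda(w)\,\|h\|_{\LL^r(\lambda;Y)}^s.
\end{equation}
A pair $(w,\mathcal W)$ is \emph{attainable} if for every $\eta>0$ some filter produces $w$ and is dominated by $(1+\eta)\mathcal W$. Multiplying $\lambda$ by a constant multiplies $w$ and $\mathcal W$ by a common constant.

\begin{lemma}\label{lm:oper}
Attainable pairs are preserved when all weights are pushed forward by a homomorphism, or restricted to a subgroup. If $(w_i,\mathcal W_i)$ is attainable on $Z_i$ for $i=1,2$, then $(w_1\otimes w_2,\{w_1'\otimes w_2':w_i'\in\mathcal W_i\})$ is attainable on $Z_1\times Z_2$. Consequently, attainable pairs on $Z$ can be convolved and multiplied.
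\end{lemma}

\begin{proof}
For a push-forward, compose $\beta$ with the homomorphism. For a subgroup $Z'$, replace $X$ with $\beta^{-1}(Z')$ and take $\|\cdot\|_z=0$ for $z\notin Z'$.

The product of two filters produces the tensor product of the weights. To verify \eqref{eq:dom} for it, apply \eqref{eq:dom} for the first filter to the space $\LL^r(\lambda_2;Y)$ and the seminorms
\[ H\mapsto\Big(\sum_{x_2}\|E_2H(x_2)\|^s_{(z_1,\beta_2(x_2))}\Big)^{1/s},\qquad z_1\in Z_1. \]
Then, for each $w_1'\in\mathcal W_1$, apply \eqref{eq:dom} for the second filter to the space $Y$ and the seminorms $v\mapsto(\sum_{z_1}w_1'(z_1)\|v\|^s_{(z_1,z_2)})^{1/s}$, $z_2\in Z_2$.

Convolution is the push-forward of a tensor product under addition, and multiplication is its restriction to the diagonal.
\end{proof}

Let $L$ be an odd prime. For $l\in\Z_L\setminus\{0\}$ and $T>0$, the \emph{heat kernel} $W_{l,T}$ is the strictly positive weight on $\Z_L$ given by
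\[ \widehat W_{l,T}(j):=\sum_zW_{l,T}(z)\e(-jz/L)=\exp\big(-T(1-\cos(2\pi lj/L))\big). \]

\begin{lemma}\label{lm:heat}
For every heat kernel $W$, the pair $(W,\mathcal T(W))$ is attainable.
\end{lemma}

\begin{proof}
Take $X=\Z$, $\beta(x)=lx$, $\Omega=\T$, $\chi_\omega(x)=\e(x\omega)$, and $\textup d\lambda=(1+2\eps\cos2\pi\omega)\dd\omega$. With $\psi=1$, this filter produces $w:=\one_{\{0\}}+\eps^s\one_{\{l,-l\}}$. We claim that it is dominated by $(1+o(\eps^s))\mathcal T(w)$ as $\eps\to0$. The lemma then follows by convolving $n$ copies with $2n\eps^s=T$, because $w^{\ast n}\to e^TW_{l,T}$ and $(1+o(\eps^s))^n\to1$.

Normalize $\|h\|=1$ and $\max_{\mathcal T(w)}\Lambda=1$, so that $\|\cdot\|_z\leq\|\cdot\|$ for all $z$. The inequalities of Minkowski and Hausdorff--Young give
\begin{equation}\label{eq:hy}
\|Eg\|_{\ell^u(Y)}\leq(1+2\eps)\|g\|_{\LL^r(\lambda;Y)}.
\end{equation}
Modulating $h$ and relabeling the seminorms, we may assume that $\|Eh(x)\|$ is largest at $x=0$. Put $v:=Eh(0)$ and $t:=\|h-v\|_{\LL^r(\lambda;Y)}\leq2$. The vector $v$ is the mean of $(h+v)/2$, and $\LL^r$ has modulus of convexity of power type $\max\{2,r\}\leq u$. Hence
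\[ \|v\|\leq\|(h+v)/2\|\leq1-ct^u, \]
where $c>0$ depends only on $r$.

Write $Eh=(E1)v+E(h-v)$. The second term vanishes at $x=0$, and by \eqref{eq:hy} its $\ell^s(Y)$-norm is at most $2t$. Therefore
\[ \sum_x\|Eh(x)\|^s_{\beta(x)}\leq\sum_zw(z)\|v\|_z^s+C(\eps^{s-1}t+t^s)\leq1-ct^u+C(\eps^{s-1}t+t^s). \]
Fix $t_0\in(0,1)$ with $Ct_0^{s-u}\leq c/2$. For $t\leq t_0$, Young's inequality bounds the right hand side by $1+O(\eps^{(s-1)u'})$. This is $1+o(\eps^s)$, since $u'>s'$. For $t>t_0$, the maximality of $\|v\|$ and \eqref{eq:hy} give
\[ \sum_x\|Eh(x)\|^s\leq(1-ct_0^u)^{s-u}(1+2\eps)^u\leq1 \]
when $\eps$ is small.
\end{proof}

The next lemma is the only place where we use that $s$ is not even. For $\tau>0$, $H=(H_0,H_1)\in\C^2$, and $x\in\Z_L$ we write
\[ A_xH:=H_0+\tau\e(x/L)H_1,\qquad|H|_r:=(|H_0|^r+\tau|H_1|^r)^{1/r}. \]

\begin{lemma}\label{lm:twopoint}
For every sufficiently large prime $L$ there are $\tau>0$ and a positive multiple $W$ of a heat kernel with the following properties. We have
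\begin{equation}\label{eq:twopoint}
[H]:=\Big(\sum_xW(x)|A_xH|^s\Big)^{1/s}\leq|H|_r,
\end{equation}
with equality precisely on the multiples of one unit vector $\psi_0$. The probability weight $P(x):=W(x)|A_x\psi_0|^s$ is strictly positive and even, and $\widehat P(j_0)<0$ for some $j_0$.
\end{lemma}

\begin{proof}
Start with $W=W_{1,L^2}$, for which $\widehat W(1)\geq e^{-2\pi^2}$. Put $\gamma:=\tau^{1-r}$ and $\zeta:=\tau H_1/H_0$. We need to maximize
\[ \frac{\Phi(\zeta)^r}{1+\gamma|\zeta|^r},\qquad\Phi(\zeta):=\Big(\sum_xW(x)|1+\zeta\e(x/L)|^s\Big)^{1/s}, \]
over $\zeta\in\C\cup\{\infty\}$. Note that $|1+\widehat W(1)\zeta|\leq\Phi(\zeta)\leq1+|\zeta|$. As $r>1$, the maximum exceeds $1$ by an amount depending only on $\gamma$ and $r$. For $\gamma>1$ it follows that every maximizer satisfies
\[ 0<c_\gamma\leq|\zeta|\leq(\gamma^{1/r}-1)^{-1}, \]
with $c_\gamma$ independent of $L$.

For small $t>0$ we have $\Phi(te^{i\theta})^s=1+st\widehat W(1)\cos\theta+O(t^2)$. The error is even in $\theta$, and it is $O(t^2)$ in $\textup C^2$, uniformly in $L$. Its derivative is thus $O(t^2|\sin\theta|)$, so the maximum in $\theta$ is attained only at $\theta=0$. Hence, for all large $\gamma$ and all $L$, the maximizers lie in $[c_\gamma,1/2]$.

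If $\zeta,\zeta'$ are maximizers for $\gamma<\gamma'$, then multiplying the two optimality inequalities gives $(\gamma'-\gamma)(\zeta^r-\zeta'^r)\geq0$. By this monotonicity, for each $L$ the maximizer is unique for all but countably many large $\gamma$. Fix $\gamma$ for which there is a unique maximizer $\zeta_L$ for every $L$, and normalize $W$ so that the maximum is $1$. Then $P(x)$ is a multiple of $W(x)|1+\zeta_L\e(x/L)|^s$.

Suppose that $\widehat P\geq0$ for infinitely many $L$. Along a subsequence, $\zeta_L\to\zeta\in(0,1)$. The measures $\sum_xW_{1,L^2}(x)\delta_{\e(x/L)}$ converge weakly to the measure on the unit circle with density $\vartheta(z):=\sum_{j\in\Z}e^{-2\pi^2j^2}z^j$. Consequently
\[ G(z):=\vartheta(z)(1+\zeta z)^{s/2}(1+\zeta/z)^{s/2} \]
has nonnegative Laurent coefficients in the annulus $\zeta<|z|<1/\zeta$. The function $G$ is regular at $z=1/\zeta$. By Pringsheim's theorem, the nonnegative powers in its Laurent series form a series with radius of convergence larger than $1/\zeta$. Then $G$ is also regular at $-1/\zeta$, so $(1+\zeta z)^{s/2}$ is meromorphic there. This contradicts $s/2\notin\Z$.
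\end{proof}

\begin{lemma}\label{lm:pair}
For every sufficiently large prime $L$ and every $\delta>0$, the pair $(\one_{\{1,-1\}},\mathcal T(\one_{\{1,-1\}}+\delta))$ is attainable on $\Z_L$.
\end{lemma}

\begin{proof}
Fix $L$ and the objects from Lemma~\ref{lm:twopoint}. Let $W':=LW_{l,T}$, where $lj_0=1$ in $\Z_L$. As $T\to\infty$ we have $\eps:=2\exp(-T(1-\cos(2\pi/L)))\to0$ and
\[ W'(z)=1+\eps\cos(2\pi j_0z/L)+o(\eps). \]
Put $w:=P\ast W'$. We first construct a filter that produces $w$ and is dominated by $(1+o(\eps))\mathcal T(w)$.

By Lemmata~\ref{lm:oper} and \ref{lm:heat}, some filter over $\Z_L^2$ produces the weight $(x,z)\mapsto W(x)W'(z-x)$ and is dominated by $1+\eps^2$ times its translates. Write its homomorphism as $(\beta_1,\beta_2)$. We make a filter over $\Z_L$ with the same lattice and the homomorphism $\beta_2$. Its measure space is $\Omega\times\{0,1\}$, where the two points have masses $1$ and $\tau$. Its characters are $\chi_\omega\,\e(k\beta_1(\cdot)/L)$, $k\in\{0,1\}$. Using $\psi\otimes\psi_0$, we see that it produces $w$.

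For domination, apply \eqref{eq:dom} for the filter over $\Z_L^2$ to the space $\LL^r(\{0,1\};Y)$ and the seminorms $H\mapsto\|A_xH\|_z$. A translation of $W$ can be absorbed in the phase of $H_1$. It therefore remains to show, for $y\in\Z_L$ and $\|H\|=1$, that
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{x,z}W(x)W'(z-x-y)\|A_xH\|_z^s\leq(1+o(\eps))\Lambda(w(\cdot-y)).
\end{equation}
All error terms below are uniform in $Y$, $H$, and the seminorms.

Normalize $\Lambda(1)=1$, so that $\sum_z\|v\|_z^s\leq\|v\|^s$ and $\Lambda(w(\cdot-y))=1+O(\eps)$. View $H$ as a $\C^2$-valued function on the measure space underlying $Y$. Minkowski's inequality and \eqref{eq:twopoint} give
\begin{equation}\label{eq:chain}
(1-O(\eps))\Sigma\leq\sum_xW(x)\|A_xH\|^s\leq\Big(\int[H]^r\Big)^{s/r}\leq1.
\end{equation}
We may thus assume that $\int[H]^r=1-O(\eps)$, since otherwise \eqref{eq:Sigma} is clear. By compactness and the equality case in \eqref{eq:twopoint}, for each $\theta>0$ we have on $\C^2$
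\[ \operatorname{dist}(H,\C\psi_0)^r\leq\theta|H|_r^r+C_\theta\big(|H|_r^r-[H]^r\big). \]
Integrating, we find that $H=\psi_0\otimes v+o(1)$ for a unit vector $v\in Y$. As $A_x\psi_0\neq0$, each vector $A_xH/\|A_xH\|$ is within $o(1)$ of a unimodular multiple of $v$. Among these vectors choose $v_*$ maximizing $\sum_z\|v_*\|_z^s$. Using \eqref{eq:chain} again, we get
\[ \sum_{x,z}W(x)\|A_xH\|_z^s\leq\sum_z\|v_*\|_z^s,\qquad W(x)\|A_xH\|_z^s=P(x)\|v_*\|_z^s+o(1). \]
Split $W'=1+(W'-1)$ in $\Sigma$. Use the first relation for the first part, and the second relation for $W'-1=O(\eps)$. This yields $\Sigma\leq\sum_zw(z-y)\|v_*\|_z^s+o(\eps)$, which proves \eqref{eq:Sigma}.

Now $w(z)=1+\eps\widehat P(j_0)\cos(2\pi j_0z/L)+o(\eps)$. Since $\widehat P(j_0)<0$ and $L$ is odd, the main term has exactly two maximum points, and they are opposite to each other. After an automorphism of $\Z_L$ and multiplication by a constant, we have $w=\exp(-\eps U+o(\eps))$. Here $U\geq0$ is independent of $\eps$ and vanishes exactly at $\pm1$.

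Fix a large $M$, multiply $n=\lfloor M/\eps\rfloor$ copies, and let $\eps\to0$. The resulting filter produces $(1-o(1))\one_{\{1,-1\}}$ and is dominated by the weights
\[ (1+o(1))\exp\Big(-\eps\sum_{i=1}^nU(z-y_i)\Big),\qquad y_1,\ldots,y_n\in\Z_L. \]
Let $S$ be the set of $z$ such that $z-y_i=\pm1$ for more than $2n/3$ indices $i$. Any three points of $S$ share such an index, so $S$ lies in a translate of $\{1,-1\}$. Outside $S$ the exponential is at most $e^{-cM}$, where $c>0$ depends only on $U$. It remains to take $e^{-cM}\leq\delta$.
\end{proof}

A \emph{star} in $\Z_L^N$ is a translate of $\{\be_1,\ldots,\be_N\}$ or of $\{-\be_1,\ldots,-\be_N\}$.

\begin{lemma}\label{lm:star}
Let $N\in\mathbb N$, let $L$ be a sufficiently large prime depending on $N$, and let $\delta>0$. Some filter over $\Z_L^N$ produces $\one_{\{\be_1,\ldots,\be_N\}}$ and is dominated by the weights $2\cdot\one_S+\delta$, where $S$ ranges over unions of eight stars.
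\end{lemma}

\begin{proof}
Take the tensor product of $2^N$ copies of the pair from Lemma~\ref{lm:pair}, with a much smaller value of $\delta$. Restrict it to $\Z_L^N$, embedded by $z\mapsto(\epsilon\cdot z)_{\epsilon\in\{1,-1\}^N}$. The produced weight equals $1$ at each $\be_k$. We only need to cover each set
\[ S=\big\{z\in\Z_L^N:\epsilon\cdot z-y_\epsilon\in\{1,-1\}\text{ for all }\epsilon\big\} \]
with eight stars.

If $v\in S-S$, then $\epsilon\cdot v\in\{0,\pm2\}$ for all $\epsilon$. Changing one sign shows that $v_k\in\{0,\pm1,\pm2\}$. We regard these coordinates as integers, and for large $L$ we get $\sum_k|v_k|\in\{0,2\}$. Translate $S$ so that it contains $0$. Its nonzero elements then have $\ell^1$-norm $2$ and mutual $\ell^1$-distances $2$, so their supports intersect pairwise. If one of them is supported in $\{k,l\}$, then $S\subseteq\{\pm\be_k,\pm\be_l\}+\{\pm\be_1,\ldots,\pm\be_N\}$.
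\end{proof}

\section{Embedding of general kernels}\label{sec:embed}

\begin{proposition}\label{prop:embed}
Let $1<p<q<p'$, where $p'$ is not an even integer. Let $K_1,\ldots,K_N$ be random variables with $|K_k|\leq1$, and let $B\geq1$ be such that
\[ \Big\|\sum_kc_kK_k\Big\|_{\LL^q}\leq B\|c\|_{\ell^p}\quad\text{for all }c\in\C^N. \]
Take distinct points $x_1,\ldots,x_N\in\Z^d$, bounded continuous functions $m_1,\ldots,m_M$ on $\R^d$, and a seminorm $\mathcal N$ on $\C^M$. Then there are a finite measure $\sigma$ on $\R^d$ satisfying \eqref{eq:restr} with $\Cr\lesssim B$, and a function $f\in\LL^1\cap\LL^p$ with $\|f\|_{\LL^p}\lesssim N^{1/p}$, such that
\begin{equation}\label{eq:embed}
\Big\|\mathcal N\Big(\big(\widehat{m_jf}\,\big)_j\Big)\Big\|_{\LL^q(\sigma)}\gtrsim\Big\|\mathcal N\Big(\Big(\sum_km_j(x_k)K_k\Big)_j\Big)\Big\|_{\LL^q}.
\end{equation}
The implicit constants depend only on $d,p,q$.
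\end{proposition}

\begin{proof}
Put $\mathcal N'(c):=\mathcal N((\sum_km_j(x_k)c_k)_j)$ and $K:=(K_k)_k$. Let $\mathcal I:=\|\mathcal N'(K)\|_{\LL^q}$ be the right hand side of \eqref{eq:embed}. We may assume that $\mathcal I>0$.

\emph{Step 1: a restriction estimate on a lattice.}
Let $L$ be a large prime. On an enlarged probability space choose $L$-th roots of unity $\zeta_1,\ldots,\zeta_N$, conditionally independent given $K$, with
\[ \mathbb P(\zeta_k=\xi\mid K)=L^{-1}\big(1+\operatorname{Re}(\overline\xi K_k)\big),\qquad\xi^L=1. \]
Then $\E(\zeta_k\mid K)=K_k/2$. Applying the Marcinkiewicz--Zygmund inequality conditionally, we get
\[ \Big\|\sum_kc_k\zeta_k\Big\|_{\LL^q}\lesssim B\|c\|_{\ell^p}+\|c\|_{\ell^2}\lesssim B\|c\|_{\ell^p}. \]

Let $Y$ be the $\LL^r$-space of this probability space. For $z\in\Z_L^N$ put $\zeta^z:=\prod_k\zeta_k^{z_k}$ and $\|v\|_z:=|\E(v\zeta^z)|$. Duality gives $\Lambda(\one_S)\lesssim B^s$ for $S=\{\be_1,\ldots,\be_N\}$. The same holds for every star, as we can conjugate $v$ or multiply it by $\zeta^z$. Also, $\Lambda(1)\leq L^N$. Take the filter from Lemma~\ref{lm:star} with $\delta=L^{-N}$. The dual form of \eqref{eq:dom} is
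\begin{equation}\label{eq:step1}
\Big\|\sum_{x\in X}g(x)\chi_\omega(x)\zeta^{\beta(x)}\Big\|_{\LL^q(\lambda\times\mathbb P)}\lesssim B\|g\|_{\ell^p(X)}.
\end{equation}
Since the filter produces $\one_{\{\be_1,\ldots,\be_N\}}$, there are finitely supported functions $g_k^0$ on $\beta^{-1}(\be_k)$ with $\|g_k^0\|_{\ell^p}\leq2$ and $\sum_xg_k^0(x)E\psi(x)=1$.

\emph{Step 2: attaching the positions $x_k$.}
Consider the lattice
\[ X':=\Big\{(x,n)\in X\times\Z^d:n\equiv\sum_k\beta(x)_kx_k\ (\operatorname{mod}L)\Big\} \]
and its projection $\pi(x,n):=n$. Let $\theta$ be uniformly distributed in $[0,1/L)^d$, independently of everything else. Let $\sigma'$ be the image of $\lambda\times\mathbb P$ in the dual torus of $X'$ under the map that assigns to $(\omega,\zeta,\theta)$ the character
\[ (x,n)\mapsto\chi_\omega(x)\zeta^{\beta(x)}\e(n\cdot\theta). \]
For a finitely supported $g$ on $X'$ and a character $\chi$, write $\widetilde g(\chi):=\sum_{y\in X'}g(y)\chi(y)$.

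For fixed $x$, the variable $n$ runs over a coset of $L\Z^d$. The Hausdorff--Young inequality therefore bounds the $\LL^q_\theta$-norm of $\sum_ng(x,n)\e(n\cdot\theta)$ by $\|g(x,\cdot)\|_{\ell^p}$. Using \eqref{eq:step1} for each $\theta$, and then \eqref{eq:mink}, we obtain
\begin{equation}\label{eq:step2}
\|\widetilde g\|_{\LL^q(\sigma')}\leq B'\|g\|_{\ell^p(X')},
\end{equation}
where $B'$ is a constant multiple of $B$.

Define $g_k(x,n):=g_k^0(x)\one_{\{n=x_k\}}/\E\,\e(x_k\cdot\theta)$. For large $L$ we have $\|g_k\|_{\ell^p}\leq4$. By construction, $\E(\int\psi\,\widetilde g_k\dd\lambda\mid K)=K_k/2$. The inequalities of Jensen and H\"older give
\[ \big\|\mathcal N'((\widetilde g_k)_k)\big\|_{\LL^q(\sigma')}\geq\mathcal I/2. \]
Finally, convolve $\sigma'$ with a Fej\'er kernel of high order. This preserves \eqref{eq:step2}, which is translation invariant, and it preserves the last bound with $\mathcal I/3$ in place of $\mathcal I/2$. From now on $\sigma'$ has a continuous density $w$.

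\emph{Step 3: passing to $\Z^d$.}
Identify $X'$ with $\Z^\nu$. For $i\in\mathbb N$ define $\phi_i\colon X'\to\Z^d$ by
\[ \phi_i(y):=i^\nu\pi(y)+(y_1+iy_2+\cdots+i^{\nu-1}y_\nu)\be_1. \]
Then $i^{-\nu}\phi_i(y)\to\pi(y)$, and for each $y\neq0$ we have $\phi_i(y)\neq0$ for large $i$. For $\xi\in\T^d$ let $\phi_i^*\xi$ be the character $y\mapsto\e(-\phi_i(y)\cdot\xi)$, and put $\textup d\sigma_i(\xi):=w(\phi_i^*\xi)\dd\xi$. By Weyl's criterion, $\phi_i^*\xi$ equidistributes as $i\to\infty$. Thus, for large $i$,
\begin{equation}\label{eq:low}
\big\|\mathcal N'((\widetilde g_k\circ\phi_i^*)_k)\big\|_{\LL^q(\sigma_i)}\geq\mathcal I/4.
\end{equation}
We claim that, for large $i$,
\begin{equation}\label{eq:step3}
\|\widehat g\|_{\LL^q(\sigma_i)}\leq3B'\|g\|_{\ell^p(\Z^d)}.
\end{equation}

Suppose that unit vectors $g^{(i)}$ violate \eqref{eq:step3} along a subsequence. By the Hausdorff--Young inequality, the part of $g^{(i)}$ where $|g^{(i)}|\leq\delta$ contributes at most $\|w\|_\infty^{1/q}\delta^{1-p/Q'}$. As $p<Q'$, we can fix $\delta>0$ so that this is at most $B'$. The remaining part is $\sum_{j=1}^Jc_{ij}\one_{\{n_{ij}\}}$, with $J$ fixed and $n_{i1},\ldots,n_{iJ}$ distinct. Along a further subsequence $c_{ij}\to c_j$, and the indicator functions of the kernels of
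\[ X'\times\Z^J\to\Z^d,\qquad(y,v)\mapsto\phi_i(y)+\sum_jv_jn_{ij} \]
converge pointwise to the indicator function of a subgroup. Let $\Gamma$ be the quotient by this subgroup. It contains $X'$, and the images $\gamma_1,\ldots,\gamma_J\in\Gamma$ of the basis of $\Z^J$ are distinct. By Weyl's criterion, the contribution of the remaining part converges to
\begin{equation}\label{eq:limit}
\Big(\int_{\widehat\Gamma}\Big|\sum_jc_j\chi(\gamma_j)\Big|^qw(\chi|_{X'})\dd\chi\Big)^{1/q}.
\end{equation}

For a coset $A\in\Gamma/X'$ put $S_A(\chi):=\sum_{\gamma_j\in A}c_j\chi(\gamma_j)$. In \eqref{eq:limit} multiply $\chi$ by a character of $\Gamma/X'$, and average over that character first. By the Hausdorff--Young inequality on $\Gamma/X'$, the sum can then be replaced with $(\sum_A|S_A(\chi)|^p)^{1/p}$. Now \eqref{eq:mink}, and \eqref{eq:step2} on each coset, bound \eqref{eq:limit} by $B'\|c\|_{\ell^p}\leq B'$. The total is at most $2B'+o(1)$. This contradiction proves \eqref{eq:step3}.

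\emph{Step 4: passing to $\R^d$.}
View $\sigma_i$ as a measure on $[-1/2,1/2)^d$. It satisfies \eqref{eq:restr} with the constant $3B'$, by \eqref{eq:step3} and the identity
\[ \widehat f(\xi)=\int_{[0,1)^d}\e(-y\cdot\xi)\sum_{n\in\Z^d}f(n+y)\e(-n\cdot\xi)\dd y. \]
Let $f_k:=\sum_yg_k(y)\one_{\phi_i(y)+[0,1)^d}$. For large $i$ these functions have disjoint supports, and $\|f_k\|_{\LL^p}\leq4$. On the support of $\sigma_i$, the function $\widehat{f_k}$ equals $\widetilde g_k\circ\phi_i^*$ times a factor that is independent of $k$ and has modulus at least $(2/\pi)^d$.

Rescale by $R=i^\nu$, call the resulting measure $\sigma$, and put $f:=\sum_kf_k$. The support of $f_k$ now shrinks to $x_k$ as $i\to\infty$. By continuity, $\|m_jf-\sum_km_j(x_k)f_k\|_{\LL^p}\to0$. Together with \eqref{eq:restr} and \eqref{eq:low}, this gives \eqref{eq:embed} for large $i$.
\end{proof}

\section{Random averaging measures}\label{sec:random}

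We use the following inequality of Ball, Carlen, and Lieb \cite{BCL} for Schatten norms with exponent $n\geq2$:
\[ \tfrac12\big(\|A+A'\|_{S_n}^2+\|A-A'\|_{S_n}^2\big)\leq\|A\|_{S_n}^2+(n-1)\|A'\|_{S_n}^2. \]
Let $\epsilon_1,\ldots,\epsilon_J$ be random signs, and put $\epsilon_I:=\prod_{l\in I}\epsilon_l$. Induction on $J$, as in \cite{BRW}, gives $\E\|\sum_I\epsilon_IA_I\|_{S_n}^2\leq\sum_I(n-1)^{|I|}\|A_I\|_{S_n}^2$. Suppose that the operators $A_I$ map into a common Hilbert space of dimension $M\geq2$. Taking $n=2+\log M$, we obtain for the operator norms
\begin{equation}\label{eq:nck}
\E\Big\|\sum_{|I|=d}\epsilon_IA_I\Big\|^2\lesssim(\log M)^d\sum_{|I|=d}\|A_I\|^2.
\end{equation}

Let $R$ be a large integer and $\mathcal X:=\Z^d\cap[R,2R)^d$. We write $\lessapprox$ for an inequality that holds up to a fixed power of $\log R$.

\begin{lemma}\label{lm:random}
For $d\leq J\leq R$ there are points $y_1,\ldots,y_J\in[1,2]^d$ and signs $\epsilon_1,\ldots,\epsilon_J$ such that
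\[ G(x):=\sum_l\epsilon_l\e(x\cdot y_l),\qquad\nu^\pm:=\frac1J\sum_{l:\,\epsilon_l=\pm1}\delta_{y_l} \]
have the following properties.
\begin{itemize}
\item[(i)] For $|x|\leq R^2$ we have $|G(x)|\leq J^{1/2}\log R$ and
\[ |\widehat{\nu^\pm}(x)|+|\nabla\widehat{\nu^\pm}(x)|\lesssim J^{-1/2}\log R+(1+|x|)^{-1}. \]
\item[(ii)] $\sum_{x\in\mathcal X}\int_1^2|G(tx)|^2\dd t\geq JR^d/2$.
\item[(iii)] For every $h$ with $\|h\|_{\LL^{Q'}[1,2]}\leq1$,
\[ \Big(R^{-d}\sum_{x\in\mathcal X}\Big|\int_1^2h(t)G(tx)\dd t\Big|^s\Big)^{1/s}\lessapprox J^{1/2}R^{-\kappa}+(J/R)^{1/s}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Choose the points and the signs uniformly and independently. The expectation of $G(x)$ is $0$, and those of $\widehat{\nu^\pm}(x)$ and $\nabla\widehat{\nu^\pm}(x)$ are $O((1+|x|)^{-1})$. Hoeffding's inequality on a net of polynomial size gives (i) with probability $1-o(1)$. Since $\E|G|^2=J$ and $\E|G|^4\leq3J^2$, the Paley--Zygmund inequality gives (ii) with probability at least $1/12$. It remains to obtain (iii) with probability $1-o(1)$.

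For $I=\{l_1<\cdots<l_d\}$ let $Y_I$ be the matrix with columns $y_{l_1},\ldots,y_{l_d}$. Define
\[ U_IH(x):=\int_{[1,2]^d}H(\mathbf t)\e(x\cdot Y_I\mathbf t)\dd\mathbf t\quad(x\in\mathcal X),\qquad U:=\sum_{|I|=d}\epsilon_IU_I. \]
Clearly $\|U_I\|_{\LL^1\to\ell^\infty}\leq1$. A change of variables and Parseval's identity, together with the trivial bound, give
\[ \|U_I\|^2_{\LL^2\to\ell^2}\lesssim\Delta_I:=\min\{|\det Y_I|^{-1},R^d\}. \]
The number $|\det Y_I|$ is the product of the distances from each column to the span of the previous ones. Each distance is $O(1)$, and is smaller than $\delta$ with conditional probability $O(\delta)$. Hence $\Delta_I\gtrsim1$ and $\E\Delta_I\lesssim(\log R)^d$.

By \eqref{eq:nck}, $\E\|U\|^2_{\LL^2\to\ell^2}\lessapprox J^d$. Likewise $\E\|U\|^2_{\LL^1\to\ell^\infty}\lessapprox J^d$. Indeed, this norm is the supremum of the kernel of $U$, which is Lipschitz in $\mathbf t$ with constant $O(R^{d+1})$. So we can apply \eqref{eq:nck} to diagonal matrices indexed by $x\in\mathcal X$ and by an $R^{-d-1}$-net of points $\mathbf t$. Markov's inequality and interpolation now show that, with probability $1-o(1)$,
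\begin{equation}\label{eq:U}
\|U\|_{\LL^{Q'}\to\ell^Q}\lessapprox J^{d/2},\qquad\sum_{|I|=d}\|U_I\|^2_{\LL^{Q'}\to\ell^Q}\lessapprox J^d.
\end{equation}
We deduce (iii) from \eqref{eq:U}.

For $z\in\C^J$ let $S(z):=\sum_{|I|=d}\prod_{l\in I}z_l$. By Newton's identities, $d!\,S(z)-(\sum_lz_l)^d$ is a homogeneous polynomial in the power sums, each of whose terms contains some $\sum_lz_l^j$ with $j\geq2$. As $|\sum_lz_l^j|\leq\|z\|_{\ell^2}^j$, it follows that $|\sum_lz_l|\lesssim|S(z)|^{1/d}+\|z\|_{\ell^2}$. Apply this also to $|z|^2:=(|z_l|^2)_l$, and use $\|z\|_{\ell^4}^2\leq\|z\|_{\ell^2}\|z\|_{\ell^\infty}$. We get
\begin{equation}\label{eq:newton}
\Big|\sum_lz_l\Big|\lesssim|S(z)|^{1/d}+S(|z|^2)^{1/(2d)}+\max_l|z_l|.
\end{equation}

Take $z_l(x):=\epsilon_l\int_1^2h(t)\e(tx\cdot y_l)\dd t$. Then
\[ S(z)=U(h^{\otimes d}),\qquad S(|z|^2)=\sum_{|I|=d}|U_I(h^{\otimes d})|^2. \]
By \eqref{eq:U} and the triangle inequality in $\ell^{Q/2}$, the first two terms on the right of \eqref{eq:newton} have $\ell^{dQ}(\mathcal X)$-norm $\lessapprox J^{1/2}$. Their contribution to (iii) is therefore
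\[ \lessapprox J^{1/2}R^{-d/\max\{s,dQ\}}=J^{1/2}R^{-\kappa}. \]
For the last term, sum in the first coordinate of $x$ and use the Hausdorff--Young inequality for Fourier series. Since the first coordinate of $y_l$ lies in $[1,2]$ and $p\leq Q'$, this gives $\sum_{x\in\mathcal X}|z_l(x)|^s\lesssim R^{d-1}$. Summing in $l$, we see that the last term contributes $O((J/R)^{1/s})$.
\end{proof}

\section{The counterexamples}

Now let $1<p<q\leq p'$. Denote by $\mathcal C(\mu)\in[0,\infty]$ the supremum of the best constants in \eqref{eq:max} over all $\sigma$ with $\Cr\leq1$. This quantity is subadditive, homogeneous, and invariant under dilations of $\mu$. If $\mathcal C(\mu)=\infty$, then \eqref{eq:max} fails for a single $\sigma$ satisfying \eqref{eq:restr}. Indeed, choose measures $\sigma^{(j)}$ with $\Cr\leq1$ and best constants at least $4^j$, and take $\sigma=\sum_{j\geq1}2^{-j}\sigma^{(j)}$. The same remark applies to \eqref{eq:var}.

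\begin{lemma}\label{lm:block}
Assume that $p'$ is not an even integer, or $q=p'$, or $d=1$. Let $0<\alpha<\kappa$, and let $\chi$ be a real Schwartz function with $\chi(x)\geq1$ for $1\leq|x|\leq5\sqrt d$. For each large integer $R$ there is a positive measure $\nu$ on $[0,2]^d$, of mass at most $1$, such that
\[ |\widehat\nu(x)|+|\nabla\widehat\nu(x)|\lesssim R^{-\alpha}+(1+|x|)^{-1}\quad\text{for }|x|\leq R^2, \]
and such that the measures defined by $\check\mu^{(R)}:=\check\nu\,\chi(\cdot/R)$ satisfy $\mathcal C(\mu^{(R)})\to\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
If $q=p'$ or $d=1$, then $\kappa=1/p'$. Take $\nu=R^{-\alpha}\delta_{\be_1}$. Let $\sigma$ be the Lebesgue measure on $[1,2]\times[0,1]^{d-1}$, and let $f$ be the indicator function of $[R,2R]\times[0,1/(10d)]^{d-1}$. For $t=\xi_1$ the real part of $(\widehat f\ast\mu^{(R)}_t)(\xi)$ is $\gtrsim R^{1-\alpha}$. Hence $\mathcal C(\mu^{(R)})\gtrsim R^{1/p'-\alpha}$.

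In the remaining case fix $\alpha'\in(\alpha,\kappa)$, and apply Lemma~\ref{lm:random} with $J=\lceil R^{2\alpha'}\rceil$. By (i), both $\nu^\pm$ have the required decay. By subadditivity it is enough to show that $\mathcal C(\mu)\to\infty$ for the measure $\mu$ that corresponds to $\nu^+-\nu^-$, that is, $\check\mu=J^{-1}G\,\chi(\cdot/R)$.

On the probability space $[1,2]$ define
\[ K_x(t):=\frac{\overline{G(tx)}}{J^{1/2}\log R},\qquad x\in\mathcal X. \]
These functions are bounded by $1$. Recall that $q\leq Q$ and $\alpha'<\kappa\leq\min\{1/2,d/p'\}$. By (iii) and duality, Proposition~\ref{prop:embed} therefore applies with $B=R^{d/p'-\eta}J^{-1/2}\geq1$, for some $\eta>0$ independent of $R$. We take $m_j=\check\mu(t_j\,\cdot)$ for a finite set of points $t_j\in[1,2]$, and $\mathcal N=\|\cdot\|_{\ell^\infty}$. If the points $t_j$ are sufficiently dense, then the right hand side of \eqref{eq:embed} is at least
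\[ \frac12\int_1^2\sum_{x\in\mathcal X}\check\mu(tx)K_x(t)\dd t\gtrsim\frac{R^dJ^{-1/2}}{\log R}, \]
by (ii). Dividing by $BR^{d/p}$, we conclude that $\mathcal C(\mu)\gtrsim R^\eta/\log R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Use Lemma~\ref{lm:block} with $\alpha=a$ and with $\widehat\chi$ nonnegative, even, and compactly supported. The measures $\mu^{(R)}$ are positive, with uniformly bounded masses and supports. By the rapid decay of $\chi$, they satisfy \eqref{eq:decay} with $b=a$, uniformly in $R$. Choose $R_j\to\infty$ with $\mathcal C(\mu^{(R_j)})\geq4^j$, and put
\[ \mu:=\sum_{j\geq1}2^{-j}\theta_j\mu^{(R_j)}, \]
where the $\theta_j\in\{1,2\}$ are uniform and independent. The quantity $\mathcal C(\mu)$ is lower semicontinuous in $(\theta_j)_j$, and hence measurable. Changing $\theta_j$ changes $\mu$ by $2^{-j}\mu^{(R_j)}$, so $\mathcal C(\mu)\geq2^{j-1}$ with probability at least $1/2$. These events decrease in $j$. Thus $\mathcal C(\mu)=\infty$ for some choice of the $\theta_j$, and it remains to normalize $\mu$.

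(b) Now $\alpha:=a/(1+a-b)$ lies in $(0,\kappa)$. Use Lemma~\ref{lm:block} with $\chi$ compactly supported away from the origin, and dilate $\mu^{(R)}$ by $t=R^{1-\alpha/a}$. The Fourier transform of the dilate is smooth, and is supported where $|x|$ is comparable to $\widetilde R:=R^{\alpha/a}$. Its size is $O(R^{-\alpha})=O(\widetilde R^{-a})$, and its gradient is $O(tR^{-\alpha})=O(\widetilde R^{-b})$. We sum these measures as in (a). The sum of their Fourier transforms is locally finite, so it is smooth.

(c) Let $\check\mu=\varphi$ be the cutoff from the proof of Theorem~\ref{thm:max}. Take $N=2^n$, $x_k=2^k\be_1$, and $m_j=\varphi(2^{-j}\,\cdot)$ for $0\leq j\leq N$. Let $\mathcal N$ be the $p$-variation of a sequence. The right hand side of \eqref{eq:embed} is then the $\LL^q$-norm of the $p$-variation of the partial sums of $(K_k)_k$. It suffices to make this norm $\gtrsim AN^{1/p}$ for an arbitrary $A\geq2$, while keeping $B\lesssim1$.

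Let $I$ run over the dyadic subintervals of $\{1,\ldots,N\}$ with $|I|\geq A^{p'}$. Let $h_I$ equal $1$ on the left half of $I$, $-1$ on its right half, and $0$ elsewhere. Let $g_I$ be independent symmetric random variables, with $|g_I|=A$ with probability $A^{-Q}$ and $g_I=0$ otherwise. Put
\[ K_k:=c_0\sum_Ig_I|I|^{-1/p'}h_I(k). \]
Then $|K_k|\leq1$ if $c_0=c_0(p)>0$ is small. For $c\in\C^N$ let $\Delta_jc:=\sum_{|I|=2^j}|I|^{-1}\langle c,h_I\rangle h_I$. Using $\|g_I\|_{\LL^Q}=1$, Khintchine's inequality, $p\leq2$, and the dyadic square function estimate, we find
\[ \Big\|\sum_kc_kK_k\Big\|^2_{\LL^Q}\lesssim\sum_I|I|^{-2/p'}|\langle c,h_I\rangle|^2\leq\sum_j\|\Delta_jc\|_{\ell^p}^2\lesssim\|c\|_{\ell^p}^2. \]

If $I$ is maximal among the intervals with $g_I\neq0$, then the sum of $K_k$ over the left half of $I$ has modulus exactly $c_0A|I|^{1/p}/2$. These maximal intervals are disjoint. For large $n$, their expected total length is at least $N/2$. The $p$-variation thus has $\LL^p$-norm, and hence $\LL^q$-norm, $\gtrsim AN^{1/p}$.

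(d) Here $\kappa=1/Q$. Put $n:=d-1$, write $x=(x',x_d)$, and let $R>d$ be a prime. For $0\leq j<R$ let $\gamma_j\in\{0,\ldots,R-1\}^n$ be congruent to $(j,j^2,\ldots,j^n)$ modulo $R$. By Newton's identities, a sum of $n$ of these vectors determines its summands modulo $R$, up to order. Hence the map
\[ c\mapsto\sum_jc_j\e(x'\cdot\gamma_j/R) \]
is bounded from $\ell^2$ to $\LL^{2n}(\Z_R^n)$, with the probability measure on $\Z_R^n$. By interpolation it is bounded from $\ell^{Q'}$ to $\LL^{nQ}$, and so to $\LL^{p'}$. By duality,
\[ \Big(\frac1R\sum_j|\widehat g(\gamma_j/R)|^Q\Big)^{1/Q}\lesssim R^{n/p'-1/Q}\|g\|_{\ell^p(\Z_R^n)}. \]
Let $\sigma$ be the uniform probability measure on the union of the boxes $(\gamma_j/R+[0,1/R)^n)\times[0,1)$. Split $x'$ into residue classes as in Step~2 of the proof of Proposition~\ref{prop:embed}, and pass to $\R^d$ as in Step~4. This gives \eqref{eq:restr} with $\Cr\lesssim R^{n/p'-1/Q}$.

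Take smooth compactly supported functions $\chi$ and $\phi$ such that $\chi=1$ on $[0,2]^n$, $\phi=1$ on $[0,1/4]$, and $\phi=0$ outside $[-1/2,1/2]$. The measure given by
\[ \check\mu(x):=R^{-a}\chi(x'/R)\sum_j\phi(x_d-R-j)\,\e\Big(\frac{x'\cdot\gamma_j}{R+j}\Big) \]
satisfies \eqref{eq:decay} with $b=a$ and $D\lesssim1$. Let $f$ be the indicator function of $[0,R]^n\times[R,R+1/8]$. For $t=1+j/R$ we have
\[ (\widehat f\ast\mu_t)(\xi)=R^{-a}\widehat f(\xi'-\gamma_j/R,\xi_d). \]
The left hand side of \eqref{eq:max} is therefore $\gtrsim R^{n-a}$, while $\Cr D\|f\|_{\LL^p}\lesssim R^{n-1/Q}$. Since $a<1/Q$, letting $R\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. A. Carlen, E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{BRW} A. Ben-Aroya, O. Regev, R. de Wolf, \emph{A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs}, Proc. 49th IEEE FOCS (2008), 477--486.

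\bibitem{Bo} R. P. Boas, \emph{Majorant problems for trigonometric series}, J. Analyse Math. \textbf{10} (1962/63), 253--271.

\bibitem{BK} A. Bulj, V. Kova\v{c}, \emph{Multi-parameter maximal Fourier restriction}, arXiv:2208.08111.

\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{F} M. Fraccaroli, \emph{Uniform Fourier restriction for convex curves}, arXiv:2111.06874.

\bibitem{HL} G. H. Hardy, J. E. Littlewood, \emph{Notes on the theory of series (XIX): A problem concerning majorants of Fourier series}, Quart. J. Math. \textbf{6} (1935), 304--315.

\bibitem{J} M. Jesurum, \emph{Maximal operators and Fourier restriction on the moment curve}, arXiv:2102.09025.

\bibitem{K} V. Kova\v{c}, \emph{Fourier restriction implies maximal and variational Fourier restriction}, J. Funct. Anal. \textbf{277} (2019), 3355--3372.

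\bibitem{KOS} V. Kova\v{c}, D. Oliveira e Silva, \emph{A variational restriction theorem}, Arch. Math. \textbf{117} (2021), 65--78.

\bibitem{MRW} D. M\"uller, F. Ricci, J. Wright, \emph{A maximal restriction theorem and Lebesgue points of functions in $\mathcal F(L^p)$}, Rev. Mat. Iberoam. \textbf{35} (2019), 693--702.

\bibitem{R} J. P. G. Ramos, \emph{Low-dimensional maximal restriction principles for the Fourier transform}, arXiv:1904.10858.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. \textbf{53} (1986), 395--404.

\bibitem{V} M. Vitturi, \emph{A note on maximal Fourier restriction for spheres in all dimensions}, arXiv:1703.09495.

\end{thebibliography}

\end{document}
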